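\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fh}{\mathfrak h}
\newcommand{\CC}{\mathbb C}
\newcommand{\cR}{\mathcal R}
\newcommand{\ot}{\otimes}
\newcommand{\hb}{\hbar}
\newcommand{\dhb}{[\![\hbar]\!]}
\newcommand{\dl}{[\![}
\newcommand{\dr}{]\!]}
\newcommand{\mh}{\mu_\hbar}
\newcommand{\Db}{\Delta_\hbar}
\newcommand{\uD}{\underline{\Delta}}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ughr}{\mathrm U_\hbar(\g,r)}
\newcommand{\Mal}{M_{l\alpha}}

\begin{document}

\title{$\Ughr$ Invariant Quantization of Homogeneous\\
Manifolds by Restriction from the Group}
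\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Ostapenko's theorem that the homogeneous
manifolds $\Mal$ of a complex simple Lie group $G$ have a quantization
invariant under the quantum group of any Belavin--Drinfeld r-matrix.
Each $\Mal$ covers a conjugacy class in $G$. We show that, after an
equivalence, the known invariant star product on $G$ restricts to this
class, because the Lie algebra of the stabilizer has no invariant skew
symmetric form.
\end{abstract}

\tableofcontents

\section{Introduction}

One can try to quantize a homogeneous manifold by building a deformed
multiplication on it, or by placing it in a larger manifold which is
already quantized. In the second approach associativity is inherited,
and what has to be proved is that the ideal of the submanifold survives
the deformation. For the manifolds studied here, symmetry alone
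guarantees this.

Let $G$ be a connected complex simple \textsc{Lie} group with
\textsc{Lie} algebra $\g$. We regard $G$ as an affine algebraic group.
Fix a \textsc{Belavin--Drinfeld} r-matrix, that is, an element
$r\in\bigwedge^2\g$ whose \textsc{Schouten} square $\ph=\dl r,r\dr$ is
$\g$ invariant, and let $\Ughr$ be its \textsc{Etingof--Kazhdan} quantum
group. An action of $G$ on a manifold $M$ gives a homomorphism
$x\mapsto x_M$ from $\g$ to vector fields, and hence polyvector fields
$r_M$ and $\ph_M$. A bivector field $s$ on $M$ is a
\emph{$\ph$-Poisson bracket} if $\dl s,s\dr=-\ph_M$.

Choose a \textsc{Cartan} subalgebra $\fh$, a base of the root system, a
simple root $\alpha$ and an integer $l\geqslant2$. Write $n_\beta$ for
the coefficient of $\alpha$ in a root $\beta$, and put
\begin{equation}\label{eq:k}
\fk=\fh\oplus\bigoplus_{l\,\mid\,n_\beta}\g^\beta,\qquad \Mal=G/K,
\end{equation}
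where $K$ is the connected subgroup with \textsc{Lie} algebra $\fk$. The
main theorem of \textsc{V.~Ostapenko} \cite{O} says that $M=\Mal$ has a
$\g$ invariant $\ph$-\textsc{Poisson} bracket $s$ such that $s+r_M$ is a
\textsc{Poisson} bracket with a $\Ughr$ invariant quantization. We
reprove it for all $G$, $r$, $\alpha$ and $l$.

The proof in \cite{O} continues the work of \textsc{J.~Donin} and
\textsc{S.~Shnider} on symmetric spaces \cite{DS}, and their work with
\textsc{D.~Gurevich} on coadjoint orbits \cite{DGS}. It constructs the
multiplication in a category with a \textsc{Drinfeld} associator. The
obstructions lie in a third cohomology space, which is computed case by
case for $l=2,\dots,6$; the last case needs explicit roots of $E_8$. See
\cite{DO} for other stabilizers of maximal rank.
\textsc{B.~Enriquez} and \textsc{P.~Etingof} \cite{EE} found a uniform
and more general construction, for homogeneous spaces attached to
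automorphisms. It is transcendental: they introduce a generalization of
the \textsc{Knizhnik--Zamolodchikov} system and adapt
\textsc{Drinfeld}'s proof of the pentagon identity to obtain a dynamical
pseudotwist.

The idea of quantizing an orbit as a quotient of a quantized ambient
space was developed by \textsc{J.~Donin} and \textsc{A.~Mudrov}
\cite{DM2}. For the standard quantum group, semisimple conjugacy classes
of the classical groups and of $G_2$ have been quantized by
\textsc{Mudrov} and his coauthors by means of highest weight modules;
see \cite{Mu1,Mu2,BMO} and the references there.

We follow this idea, but use no modules of that kind. Our first step is
known. The braided group of \textsc{S.~Majid} \cite{Maj} is an invariant
quantization of $G$ with the conjugation action \cite{DM1}, along the
bracket of \textsc{M.~Semenov-Tian-Shansky} \cite{STS}. The verification
is short and we include it. In the second step we make this star product
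tangential to a conjugacy class covered by $\Mal$, one order in $\hb$ at
a time. Adapting a star product to a submanifold in this way is also a
known technique; see \textsc{M.~Bordemann} \cite{B} for coisotropic
submanifolds. The observation which we have not found in the literature
is that here each obstruction reduces to an invariant skew symmetric
form on $\fk$, and that there are no such forms. As a result the proof
needs no calculation with associators, no third cohomology, no
differential equations and no division into cases. Apart from textbook
facts on algebraic groups, we quote only the theorem of \cite{EK} which
defines $\Ughr$.

Section~\ref{sect:Def} fixes the definitions. The group is quantized in
Section~\ref{sect:Group}. Section~\ref{sect:Restr} contains the
restriction theorem, and Section~\ref{sect:Mal} applies it to $\Mal$.

\section{Quantum groups and invariant star products}\label{sect:Def}

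In this section we state the properties of $\Ughr$ that will be used and
specify what is meant by a quantization. We write $U$ for the enveloping
algebra of $\g$ and $\Delta$, $S$, $\ep$ for its usual comultiplication,
antipode and counit. Tensor products over $\CC\dhb$ are completed.
Summation signs are omitted in expressions such as $w=w'\ot w''$.

\subsection{The quantum group $\Ughr$}

The space $(\bigwedge^3\g)^\g$ has dimension one. Hence there is a
multiple $\Omega\in\g\ot\g$ of the \textsc{Casimir} tensor such that
$r+\Omega$ satisfies the classical \textsc{Yang--Baxter} equation.

\begin{thm}[Etingof--Kazhdan]\label{th:EK}
The Hopf algebra $\Ughr$ is $U\dhb$ with its usual multiplication and
counit, and with comultiplication and antipode
\[
\Db(x)=F^{-1}\Delta(x)F,\qquad \gamma(x)=Q^{-1}S(x)Q,
\]
where $F=1+\hb(r+\Omega)+\cdots\in U^{\ot2}\dhb$ and $Q=S(F')F''$.
There is an element $\cR=1+2\hb(r-\Omega)+\cdots\in U^{\ot2}\dhb$ with
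$(\ep\ot\id)\cR=(\id\ot\ep)\cR=1$ and
\begin{equation}\label{eq:R}
\begin{gathered}
\cR\,\Db(x)=\Db^{\mathrm{op}}(x)\,\cR,\\
(\Db\ot\id)\cR=\cR_{13}\cR_{23},\qquad
(\id\ot\Db)\cR=\cR_{13}\cR_{12}.
\end{gathered}
\end{equation}
\end{thm}

These formulas are given in \cite[\S\S3.3--3.5]{EK} for doubles and are
carried over to quasitriangular \textsc{Lie} bialgebras in
\cite[\S6]{EK}. The parameter there is $h=2\hb$. If $R$ is the R-matrix
of \cite{EK}, then ours is $\cR=R_{21}^{-1}$, which satisfies the same
axioms.

\subsection{Invariant star products}

Let $X$ be a smooth affine $G$ variety. Then $U\dhb$ acts on
$\CC[X]\dhb$ through the vector fields $x_X$.

\begin{defn}
A \emph{star product} on $X$ is an associative multiplication
$\mh=\sum_{n\geqslant0}\hb^n\mu_n$ on $\CC[X]\dhb$, where $\mu_0$ is the
usual product and the $\mu_n$, $n\geqslant1$, are algebraic
bidifferential operators vanishing when either argument is constant. It
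is called a \emph{quantization} of $\mu_1$. It is \emph{invariant} if
\begin{equation}\label{eq:inv}
x.\mh(a,b)=\mh\bigl(\Db(x).(a\ot b)\bigr)
\quad\text{for all } x\in\Ughr .
\end{equation}
\end{defn}

\begin{rem}\label{nb:smooth}
In local holomorphic coordinates $\mu_n(a,b)$ is a finite sum
$\sum c_{\mathbf{ij}}\,\partial^{\mathbf i}a\,\partial^{\mathbf j}b$.
Regular functions realize every finite holomorphic jet, so associativity
and (\ref{eq:inv}) are local identities for the coefficients
$c_{\mathbf{ij}}$. An invariant star product therefore lifts to every
$G$ equivariant covering of $X$. For the same reason it defines an
invariant associative multiplication on holomorphic functions and on
$C^\infty$ functions, with $\g$ acting by holomorphic vector fields.
Thus it is enough to work with regular functions.
\end{rem}

\section{Quantization of the group}\label{sect:Group}

In this section we write down an invariant star product on $G$, with $G$
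acting by conjugation. It is the transpose of a comultiplication on
$U\dhb$. Lemma~\ref{th:Majid} is due to \textsc{Majid} \cite{Maj}. For
maps of the kind used in Lemma~\ref{th:T} see \cite{GM}, and compare
Theorem~\ref{th:Group} with \cite[Proposition~5.1]{DM1}.

\subsection{The braided comultiplication}

Write $\Db(u)=u_1\ot u_2$, and similarly for iterates of $\Db$. Write
$\cR=p_i\ot q_i$. The formula $u^x=\gamma(x_1)ux_2$ defines a right
action of $\Ughr$ on itself. We put $(u\ot v)^x=u^{x_1}\ot v^{x_2}$ and
\[
\uD(u)=u_1^{\,p_i}\ot\gamma(q_i)u_2 .
\]

\begin{lm}\label{th:Majid}
The map $\uD$ is coassociative, has counit $\ep$, and satisfies
$\uD(u^x)=\uD(u)^x$.
\end{lm}

\begin{proof}
The counit property follows from $(\ep\ot\id)\cR=(\id\ot\ep)\cR=1$.
We have $\Db(u^x)=u_1^{\,x_2}\ot\gamma(x_1)u_2x_3$, so the first
identity in (\ref{eq:R}) gives
\[
\uD(u^x)=u_1^{\,x_2p_i}\ot\gamma(x_1q_i)u_2x_3
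=u_1^{\,p_ix_1}\ot\gamma(q_ix_2)u_2x_3=\uD(u)^x .
\]
From this and $(\Db\ot\id)\cR=p_i\ot p_j\ot q_iq_j$ we obtain
\[
(\uD\ot\id)\uD(u)=
u_1^{\,p_kp_i}\ot\bigl(\gamma(q_k)u_2\bigr)^{p_j}\ot\gamma(q_iq_j)u_3 .
\]
On the other hand, $(\id\ot\Db)\cR=p_kp_i\ot q_i\ot q_k$ gives
\[
(\id\ot\Db)\uD(u)=u_1^{\,p_kp_i}\ot\gamma(q_k)u_2\ot\gamma(q_i)u_3 .
\]
Replacing $\Db$ by $\uD$ here produces the preceding expression.
\end{proof}

Condition (\ref{eq:inv}) refers to the undeformed action of $\g$. We
pass to that action by the map
\[
T(u)=Q^{-1}S(F')\,u\,F'' .
\]
It is the identity modulo $\hb$, hence invertible, and $\ep\circ T=\ep$.

\begin{lm}\label{th:T}
For $x\in\g$ one has $T(u)^x=T(ux-xu)$.
\end{lm}

\begin{proof}
The formula for $\gamma$ gives $T(u)^x=Q^{-1}S(F'x_1)\,u\,F''x_2$. Now
substitute $F\Db(x)=\Delta(x)F=xF'\ot F''+F'\ot xF''$.
\end{proof}

\subsection{The star product on $G$}

Put $A=\CC[G]$. For $x\in\g$ let $x^L$ and $x^R$ be the left and right
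invariant vector fields equal to $x$ at the unit $e$. The conjugation
action is given by $x_G=x^L-x^R$. For $w\in\g\ot\g$ put
$w^{LR}(a,b)=(w'^La)(w''^Rb)$, and define $w^{LL}$, $w^{RL}$, $w^{RR}$
likewise. Since $\Omega$ is symmetric and invariant, we have
$\Omega^{LL}=\Omega^{RR}$, and
\begin{equation}\label{eq:s}
s_G=\Omega^{LR}-\Omega^{RL}=\Omega'_G\ot(\Omega''^L+\Omega''^R)
\end{equation}
is a conjugation invariant bivector field.

\begin{thm}\label{th:Group}
There is an invariant star product on $G$ with $\mu_1=s_G+r_G$.
\end{thm}

\begin{proof}
Pair $A$ with $U$ by $\langle a,u\rangle=(u^La)(e)$. As $G$ is
connected, a function is determined by its pairings. For $x\in\g$,
\[
\langle x^La,u\rangle=\langle a,ux\rangle,\quad
\langle x^Ra,u\rangle=\langle a,xu\rangle,\quad
\langle ab,u\rangle=\langle a\ot b,\Delta(u)\rangle .
\]
Put $\nabla=(T^{-1}\ot T^{-1})\circ\uD\circ T$. The coefficient of each
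power of $\hb$ in $\nabla$ is a finite sum of maps
$u\mapsto v\,\Delta(u)\,w$ with $v,w\in U\ot U$. Therefore
\[
\langle\mh(a,b),u\rangle=\langle a\ot b,\nabla(u)\rangle
\]
defines a series $\mh$ of algebraic bidifferential operators, beginning
with the usual product. By Lemma~\ref{th:Majid}, $\nabla$ is
coassociative with counit $\ep$, so $\mh$ is associative with unit $1$.
By Lemma~\ref{th:T}, the identity $\uD(u^x)=\uD(u)^x$ transposes to
(\ref{eq:inv}) for $x\in\g$. Hence (\ref{eq:inv}) holds for all $x$.

It remains to find $\mu_1$. With $f=r+\Omega$ we have
$T(u)=u+\hb(f'f''u-f'uf'')+\cdots$. The transpose of the linear term is
$E=(f''^R-f''^L)f'^R$, and it contributes $E(ab)-(Ea)b-a(Eb)$ to
$\mu_1(a,b)$. The three contributions to $\mu_1$ are thus
\[
\begin{array}{ll}
r^{LL}-r^{RR}&\text{from }\Db,\\[2pt]
2(r-\Omega)^{RR}-2(r-\Omega)^{LR}&\text{from }\cR,\\[2pt]
2\Omega^{RR}+(r-\Omega)^{LR}-(r+\Omega)^{RL}\qquad&\text{from }T.
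\end{array}
\]
Their sum is
$(r^{LL}+r^{RR}-r^{LR}-r^{RL})+(\Omega^{LR}-\Omega^{RL})=r_G+s_G$.
\end{proof}

\section{Restriction of star products to a conjugacy class}
\label{sect:Restr}

In this section we show that invariant star products pass from $G$ to
certain conjugacy classes. Let $t\in G$ be semisimple, $C$ its conjugacy
class, $Z$ its centralizer and $\fk=\ker(1-\Ad_t)$ the \textsc{Lie}
algebra of $Z$. Recall that $C$ is smooth and closed and that $Z$ is
reductive \cite[Chapters~1 and~2]{H}. Throughout the section we assume
that
\begin{equation}\label{eq:hyp}
\dim\fk/[\fk,\fk]\leqslant1 .
\end{equation}
We denote by $I\subset A$ the ideal of $C$, and by $J\supset I$ the
maximal ideal of $t$.

\subsection{Invariant forms at a point of the class}

Left translation and the \textsc{Killing} form identify the cotangent
space $J/J^2$ with $\g$ as a $Z$ module. Since $C$ is smooth, $I/JI$ is
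the conormal subspace. The tangent space to $C$ is
$(1-\Ad_t^{-1})\g=\fk^\perp$, so $I/JI$ is identified with $\fk$.

\begin{lm}\label{th:NoForms}
A $Z$ invariant bilinear form $\theta:\fk\times\g\to\CC$ which is skew
symmetric on $\fk\times\fk$ is zero.
\end{lm}

\begin{proof}
We have $\g=\fk\oplus(1-\Ad_t)\g$. Invariance under $t\in Z$ shows that
$\theta$ vanishes on $\fk\times(1-\Ad_t)\g$. For $x,y,z\in\fk$,
\[
\theta([x,y],z)=-\theta(y,[x,z])=\theta([x,z],y).
\]
A trilinear form which is skew symmetric in $x,y$ and symmetric in $y,z$
is zero. So $\theta$ comes from a skew symmetric form on
$\fk/[\fk,\fk]$, and vanishes by (\ref{eq:hyp}).
\end{proof}

\begin{lm}\label{th:delta}
Let $\omega$ be a bilinear form on $J/J^m$ for some $m$, regarded as a
form on $J$. Suppose that each of the identities
\[
\omega(ab,c)=\omega(a,bc),\qquad
\omega(g.a,g.b)=\omega(a,b)\quad(g\in Z)
\]
holds whenever the functions in it lie in $J$ and at least one of them
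lies in $I$. Then there is a $Z$ invariant linear functional $\delta$ on
$J/J^{m+1}$ such that
\begin{equation}\label{eq:delta}
\omega(a,b)=\omega(b,a)=\delta(ab)\qquad\text{for } a\in I,\ b\in J .
\end{equation}
\end{lm}

\begin{proof}
If one of $a,b,c\in J$ lies in $I$, then commutativity of $A$ gives
\[
\omega(ab,c)=\omega(a,cb)=\omega(ca,b)=\omega(c,ab).
\]
Hence the form $\omega(a,b)-\omega(b,a)$ on $I\times J$ vanishes on
$JI\times J$ and on $I\times J^2$. It descends to a form on
$\fk\times\g$, which is zero by Lemma~\ref{th:NoForms}. This is the
first equality in (\ref{eq:delta}).

The form $\omega$ and these identities extend by continuity to the
$J$-adic completion. Choose formal coordinates $z_1,\dots,z_d$ at $t$ in
which the completed ideal $\hat I$ is $(z_1,\dots,z_k)$. Let
$w\in\hat I$ be a monomial of degree at least two, and fix a variable
$z$ dividing $w$. For every factorization $w=uv$ into nonconstant
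monomials,
\[
\omega(u,v)=\omega(z,w/z).
\]
Indeed, in any factorization of $w$ some factor lies in $\hat I$. By the
symmetry just proved we may assume that $u=zu'$. If $u'=1$ there is
nothing to show, and otherwise $\omega(zu',v)=\omega(z,u'v)$.

Put $\delta(w)=\omega(z,w/z)$ for these monomials, and $\delta=0$ on all
other monomials. Then $\delta$ vanishes in degrees greater than $m$, and
(\ref{eq:delta}) holds by bilinearity. By the invariance of $\omega$,
every $Z$ translate of $\delta$ satisfies (\ref{eq:delta}) too.
Averaging over a maximal compact subgroup of the reductive group $Z$
makes $\delta$ invariant.
\end{proof}

\begin{lm}\label{th:D}
For every $Z$ invariant linear functional $\delta$ on $J/J^{m+1}$ there
is a conjugation invariant algebraic differential operator $D$ on $G$
such that $D1=0$ and $(Da)(t)=\delta(a)$ for $a\in J$.
\end{lm}

\begin{proof}
Let $V\subset U$ be spanned by the products of at least one and at most
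$m$ elements of $\g$. By the \textsc{Poincar\'e--Birkhoff--Witt}
theorem, $\delta(a)=(v^La)(t)$ for a unique $v\in V$, and uniqueness
shows that $v$ is fixed by $Z$. So $gtg^{-1}\mapsto\Ad_gv$ is a regular
equivariant map $C\to V$. Since $C$ is closed, it extends to a regular
map $\tilde v:G\to V$. Averaging over a maximal compact subgroup of $G$
makes $\tilde v$ equivariant and does not change it on $C$. Put
$(Da)(g)=\bigl(\tilde v(g)^La\bigr)(g)$.
\end{proof}

\subsection{The restriction theorem}

\begin{defn}
A bidifferential operator $\nu$ on $G$ is \emph{tangential} if
$\nu(a,b)\in I$ whenever $a\in I$ or $b\in I$.
\end{defn}

A tangential operator induces a bidifferential operator on
$A/I=\CC[C]$, which we call its restriction to $C$.

\begin{thm}\label{th:Restr}
Assume \emph{(\ref{eq:hyp})}. Let $\mh$ be an invariant star product on
$G$ with $\mu_1$ tangential. Then the restriction of $\mu_1$ to $C$ has
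an invariant quantization.
\end{thm}

\begin{proof}
Suppose that $n\geqslant2$ and that $\mu_0,\dots,\mu_{n-1}$ are
tangential. We shall make $\mu_n$ tangential without changing the
earlier terms.

Take the coefficient of $\hb^n$ in (\ref{eq:inv}), with $x\in\g$ and
with $a$ or $b$ in $I$. The ideal $I$ is stable under $U$, so all terms
containing $\mu_i$ with $i<n$ lie in $I$. What remains is
\[
x.\mu_n(a,b)\equiv\mu_n(x.a,b)+\mu_n(a,x.b)\pmod I .
\]
As $G$ is connected, this means that the map
\begin{equation}\label{eq:obstr}
I\ot A+A\ot I\longrightarrow\CC[C],\qquad a\ot b\mapsto\mu_n(a,b)|_C,
\end{equation}
is $G$ equivariant.

Next, the coefficient of $\hb^n$ in the associativity law is
\[
\sum_{i+j=n}\Bigl(\mu_i(\mu_j(a,b),c)-\mu_i(a,\mu_j(b,c))\Bigr)=0 .
\]
Let $a,b,c\in J$, one of them in $I$, and evaluate at $t$. The terms
with $i,j<n$ lie in $I$, and the terms $\mu_n(a,b)c$ and $a\mu_n(b,c)$
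lie in $J$. So the form $\omega(a,b)=\mu_n(a,b)(t)$ satisfies
$\omega(ab,c)=\omega(a,bc)$. It depends only on finite jets at $t$, and
the equivariance of (\ref{eq:obstr}) gives the $Z$ invariance required
in Lemma~\ref{th:delta}. Take $\delta$ from that lemma and $D$ from
Lemma~\ref{th:D}, and put
\[
P=\id+\hb^nD,\qquad \mh'(a,b)=P^{-1}\mh(Pa,Pb).
\]
Since $P$ fixes $1$ and commutes with $U$, this is an invariant star
product. It agrees with $\mh$ modulo $\hb^n$, and
\[
\mu'_n(a,b)=\mu_n(a,b)+(Da)b+a(Db)-D(ab).
\]
Let one of $a,b$ lie in $I$. If the other lies in $J$, then
$\mu_n'(a,b)(t)=\omega(a,b)-\delta(ab)=0$. If the other is constant,
then $\mu'_n(a,b)=0$. Thus all functions in the image of the map
(\ref{eq:obstr}) for $\mh'$ vanish at $t$. This image is $G$ stable and
$G$ is transitive on $C$, so the image is zero. In other words,
$\mu_n'$ is tangential.

Repeat this for $n=2,3,\dots$. Each coefficient is changed only finitely
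many times. In the limit we obtain an invariant star product on $G$ with
the same $\mu_1$ and with all coefficients tangential. Its restriction
to $C$ is the required quantization.
\end{proof}

\section{The manifolds $\Mal$ and their quantization}\label{sect:Mal}

In this section we present $M=\Mal$ as a covering of a conjugacy class,
compute the bracket which it inherits from $G$, and deduce the main
theorem.

\subsection{The conjugacy class and the bracket}

Let $\zeta=e^\tau$ be a primitive $l$-th root of unity. Define
$H\in\fh$ by $\beta(H)=n_\beta$ for all roots $\beta$, and put
$t=\exp(\tau H)$. Then $\Ad_t$ acts on $\g^\beta$ as $\zeta^{n_\beta}$,
so $\ker(1-\Ad_t)$ is the algebra $\fk$ of (\ref{eq:k}). Hence $K$ is
the identity component of the centralizer $Z$ of $t$, and
\[
M=G/K\longrightarrow C=G/Z,\qquad gK\mapsto gtg^{-1},
\]
is a finite equivariant covering. The subalgebra $[\fk,\fk]$ contains
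all root spaces of $\fk$ and the coroots of all simple roots other than
$\alpha$. So condition (\ref{eq:hyp}) holds.

The fields $x_G$ preserve $I$, so $r_G$ is tangential. By the second
expression in (\ref{eq:s}) we have $s_G(I,A)\subset I$, and by skew
symmetry $s_G$ is tangential too. Let $s$ be the lift to $M$ of its
restriction to $C$. It is a $G$ invariant bivector field.

To make $s$ explicit, let $\Omega$ be $\kappa$ times the tensor dual to
the \textsc{Killing} form, and choose root vectors with
$(X_\beta,X_{-\beta})=1$. At the point $t$ we have $x_G=0$ for
$x\in\fk$, and $X_{-\beta}^R=\zeta^{n_\beta}X_{-\beta}^L$. By
(\ref{eq:s}), the value of $s$ at the point $eK$ is therefore
\begin{equation}\label{eq:coef}
\kappa\sum_{l\,\nmid\,n_\beta}
\frac{1+\zeta^{n_\beta}}{1-\zeta^{n_\beta}}\;X_\beta\ot X_{-\beta}
\ \in\ \textstyle\bigwedge^2(\g/\fk).
\end{equation}

\subsection{The main theorem}

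\begin{thm}
Let $r$ be any Belavin--Drinfeld r-matrix and let $M=\Mal$. For every
primitive $l$-th root of unity $\zeta$, the $\g$ invariant bivector
field $s$ given by \emph{(\ref{eq:coef})} is a $\ph$-Poisson bracket.
The sum $s+r_M$ is a Poisson bracket, and there is a $\Ughr$ invariant
associative multiplication
\[
\mh=\mu_0+\hb(s+r_M)+\hb^2\mu_2+\cdots
\]
on $C^\infty(M)\dhb$ whose coefficients are bidifferential operators.
\end{thm}

\begin{proof}
Apply Theorem~\ref{th:Restr} to the star product of
Theorem~\ref{th:Group}, and lift the result from $C$ to $M$ by
Remark~\ref{nb:smooth}. This gives $\mh$.

The commutator of $\mh$ is $2\hb(s+r_M)+\cdots$. The coefficient of
$\hb^2$ in its \textsc{Jacobi} identity shows that $s+r_M$ is a
\textsc{Poisson} bracket. Since $s$ is invariant and $r_M$ is built from
the fields $x_M$, we have $\dl s,r_M\dr=0$. Hence
\[
0=\dl s+r_M,s+r_M\dr=\dl s,s\dr+\ph_M ,
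\]
so $s$ is a $\ph$-\textsc{Poisson} bracket.
\end{proof}

\begin{rem}
Suppose, as in \cite[\S6.3]{O}, that $l$ does not exceed the coefficient
of $\alpha$ in the highest root. According to the classification in
\cite[\S3]{DO}, the invariant $\ph$-\textsc{Poisson} brackets on $\Mal$
then correspond to the faithful characters of $\mathbb Z/l\mathbb Z$,
and they are exactly the brackets (\ref{eq:coef}). The construction
above thus quantizes all of them. The classification was not used in the
proof.
\end{rem}

\end{document}
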